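# Unjamming of Granular Packings: Proof of a Diverging Point-to-Set Length and Its Exact Mean-Field Correlation Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the contact forces in a jammed packing are fixed by those on a surrounding boundary, out to a distance that grows as the excess coordination $\delta z$ vanishes. We prove that this point-to-set length diverges for jammed spheres in any dimension, without assuming that the constraints are independent. We then solve a spatially extended mean-field version of the force network ensemble, keeping the positivity of the forces. Its correlation function equals one up to a length $\rho_0\sim1/\delta z$, and then drops by an amount proportional to $\delta z^2$. The shape of the drop follows from a Poisson–Boltzmann equation containing a second length, $\delta z^{-1/2}$, and differs from the mosaic form proposed earlier.

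## Introduction

Amorphous solids can acquire long-ranged order that ordinary two-point functions miss. In supercooled liquids it is detected by freezing the exterior of a cavity and asking how well the interior is determined, which defines a point-to-set (PTS) correlation function [1]. Mailman and Chakraborty [2] applied this idea to the contact forces of frictionless disks, using the force network ensemble (FNE) [3]. They found numerically that the boundary determines the interior in cavities smaller than $\rho_0\sim P^{-\nu}$, where $P$ is the pressure and $\nu\approx0.46$. They modeled the decay beyond $\rho_0$ by the inverse volume of the solution space, in analogy with the mosaic theory of glasses.

The usual explanation of this length is a bulk-surface count [4], which gives $\rho_0\sim1/\delta z$, or $\nu=1/2$ when $\delta z\sim P^{1/2}$. Counting cannot establish a divergence, because dependent equations allow solutions in smaller cavities, and such dependencies do occur in disk packings [5]. The related rigidity length of Goodrich, Ellenbroek and Liu [6] was derived by neglecting fluctuations of the coordination. A shorter length, $\delta z^{-1/2}$, appears in elastic response and in states of self-stress [7], and contact-number statistics show two diverging lengths [8]. To our knowledge, there has been neither a proof that the PTS length diverges nor a calculation of the PTS function from the equations of force balance.

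In this work we give both. The proof of divergence applies to actual packings. The calculation of the correlation function applies to a lattice model with many grains per cell, for which we prove that the mean-field equations are exact and then solve them near unjamming.

## Model

Consider $M$ frictionless spheres in a periodic cube of side $L>2$ in $d\ge2$ dimensions. Rattlers are removed, the largest diameter is 1, and the number density is $n$. The mean coordination is $z=2d+\delta z$. The contact forces $\vec f_0$ are strictly positive and satisfy $A\vec f_0=0$, where $A$ is the equilibrium matrix.

We call the packing jammed if its only zero modes are the $d$ translations. The space $\ker A$ of self-stresses then has dimension $N_s=M\delta z/2+d$, and density

$$n_s=N_s/L^d=n\,\delta z/2+d/L^d .$$

The FNE gives equal weight to all nonnegative balanced networks with the same stress tensor as $\vec f_0$.

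The mean-field model keeps locality, the constraint count and positivity. Each cell $x$ of $\mathbb Z^d$, $d\ge1$, carries $W$ balance equations. Each nearest-neighbor bond $b$ carries $\alpha W$ contacts, with

$$\alpha=(1+\epsilon)/d .$$

Thus $\epsilon>0$ plays the role of $\delta z/2d$. A contact enters the equations of its two cells with independent Gaussian coefficients of mean zero and variance $1/W$. The reference forces $\vec f_0$ are independent exponential variables of unit mean.

As $A$ is now independent of $\vec f_0$, the equations have a frozen nonzero right-hand side, and the correlations that real geometry imposes on $A$ are lost. Random matrices were used in the FNE in ref. [9]. Block matrices of the present kind are known in compressed sensing as spatially coupled [10].

## Resampling Force Networks in a Cavity

In a packing, a cavity is a cube of side $R\le L/2$. A contact is free if both grain centers lie in the cube, and all other forces are frozen. This differs from the convention of refs. [2,5] by at most two diameters in $R$.

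Let $\delta n$ be the dimension of the space of self-stresses supported on the free contacts. By the virial identity, these self-stresses carry no total stress. The allowed networks therefore form a bounded polytope, whose dimension is $\delta n$ because $\vec f_0>0$.

Positivity cannot make this polytope negligibly thin. Two independent samples obey

$$\Big\langle\sum_e\Big(\frac{f_e-f'_e}{f_e+f'_e}\Big)^2\Big\rangle\ge\frac{2}{\pi e}\,\delta n. \tag{1}$$

Indeed, given $\vec f+\vec f'$, the vector of these ratios is uniform on a $\delta n$-dimensional central section of the cube $[-1,1]^{N}$, where $N$ counts the free contacts. Such a section has volume at least $2^{\delta n}$, by Vaaler's theorem [11]. Its entropy is at most that of a Gaussian with the same second moment, which gives eq. (1).

In the lattice model, a cavity is a cube of $R^d$ cells, $R\ge2$, and the contacts on its internal bonds are free. In a real cavity the sum of force times contact length is fixed, so a flat weight is equivalent to one that is exponential in this sum. We adopt the exponential form and impose balance with a tolerance $\sigma$:

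$$p(\vec f)\propto\exp\Big(-\sum_e f_e-\frac{|A\vec f-\vec Y|^2}{2\sigma^2}\Big),\qquad f_e\ge0. \tag{2}$$

Here $A$ is restricted to the cavity, $\vec Y=A\vec f_0+\sigma\vec\zeta$, and $\vec\zeta$ is standard Gaussian. The model is defined by taking $W\to\infty$ and then $\sigma\to0$.

## Point-To-Set Correlations

Following ref. [2], the PTS function is the mean overlap $C(R)=\langle\hat f\cdot\hat f_0\rangle$ of the normalized networks restricted to a central core. It equals one when $\delta n=0$. For a given center in a packing, $\rho_0$ is the smallest $R$ with $\delta n>0$, capped at $L/2$. An overbar will denote the average over centers.

In the lattice model, eq. (2) is the conditional law of $\vec f_0$ given $A$ and $\vec Y$. Let $E_b$ be the conditional variance per contact on bond $b$, averaged over the disorder. Both $\vec f$ and $\vec f_0$ have independent exponential components, so their squared norms per contact tend to 2. The mean of $(f_e-f_{0e})^2$ is $2E_b$. Hence

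$$1-C(R)=\tfrac12\,(\text{average of }E_b\text{ over the core}). \tag{3}$$

## Length Scales and Scaling

Let $Z$ be the number of free contacts in a cavity minus $d$ times its number of grains.

**Result 1.** *In any jammed packing, the fraction of cavities of side $R$ with $\delta n>0$ is at most $n_sR^d$. Consequently*

$$\overline{\rho_0}\ \ge\ \frac{d}{d+1}\,\min\big(n_s^{-1/d},\,L/2\big). \tag{4}$$

*If, in addition, the variance of $Z$ over centers is at most $\Gamma R^d$ for all $R$, then $\overline{\rho_0}=O(1/\delta z)$ at fixed $n$ and $\Gamma$.*

To prove this, let $\Pi$ be the orthogonal projector onto $\ker A$. Let $\Pi_c$ project onto the self-stresses of the cavity. Since $\Pi_c\le\Pi$, and $\Pi_c$ vanishes on frozen contacts,

$$\delta n=\operatorname{tr}\Pi_c\le\sum_{e\ \rm free}\Pi_{ee}.$$

Each contact is free for at most a fraction $(R/L)^d$ of the centers, and $\operatorname{tr}\Pi=N_s$. Thus $\overline{\delta n}\le n_sR^d$. Because $\delta n$ is an integer, this bounds the fraction of cavities with $\delta n>0$. Integrating $1-n_sR^d$ over $R$ gives eq. (4).

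For the upper bound we use the familiar count $\delta n\ge Z$. A contact with separation vector $r_e$ is free for a fraction $\prod_\mu(R-|r_e^\mu|)/L^d\ge(R/L)^d(1-\sqrt d/R)$ of the centers. Therefore

$$\overline Z\ge\tfrac n2R^d\big(\delta z-z\sqrt d/R\big).$$

For $R\ge R_1=2z\sqrt d/\delta z$, Chebyshev's inequality bounds the fraction with $\delta n=0$ by $16\Gamma/(n^2\delta z^2R^d)$. Integration gives $\overline{\rho_0}\le R_1+O(\delta z^{d-3})$, which completes the proof.

The PTS length therefore diverges whenever $L\to\infty$ and $\delta z\to0$. The variance condition only excludes fluctuations larger than Poissonian, and the measured ones are strongly suppressed [8]. With $\delta z\sim P^{1/2}$, any exponent must satisfy $1/(2d)\le\nu\le1/2$. The trace of $\Pi$ has been used before to estimate elastic response, and $n_s^{-1/d}$ is the known finite-size scale of jamming [12].

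Jamming alone cannot give a larger exponent in eq. (4). A small disk inserted between three mutually touching disks, in contact with all three, adds one self-stress on six contacts. A small multiple of it keeps all forces positive. Take a large isostatic packing with such triangles throughout, and insert disks at spacing $s$. Then $\delta z\sim s^{-2}$ and $\overline{\rho_0}\lesssim s$.

In the lattice model the whole correlation function can be found. Define

$$\rho_0=1+\frac1\epsilon,\qquad \ell=\sqrt{\frac{\rho_0}{2d}},\qquad \tau=\frac{\rho_0^{\,d-1}(R-\rho_0)}{\ell^{\,d}}. \tag{5}$$

For $\tau>0$, let $y(X)$ be the regular radial solution in $\mathbb R^d$ of

$$\nabla^2\ln y=y-1,\qquad 0<y<1,\qquad\int y\,d^dX=\tau. \tag{6}$$

This is the Poisson–Boltzmann equation of a one-component plasma. Take the core to be the bonds within a distance $a\ell$ of the center, for any fixed $a>0$. Let $\Psi(\tau)$ be the average of $y^2$ over $|X|<a$. For a small core, $\Psi$ reduces to $y_0^2$, where $y_0=y(0)$.

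**Result 2.** *In the lattice model, $C(R)=1$ for $R\le\rho_0$ and $C(R)<1$ for $R>\rho_0$. As $\epsilon\to0$,*

$$1-C(\infty)\simeq\frac{\epsilon^2}{2\kappa^2},\qquad \kappa=\int_{-\infty}^{\infty}\frac{\varphi(t)^2}{\mathcal N(t)}\,dt\approx0.903, \tag{7}$$

*where $\varphi$ and $\mathcal N$ are the standard normal density and distribution function. Uniformly in $R>\rho_0$,*

$$\frac{1-C(R)}{1-C(\infty)}-\Psi(\tau)\ \longrightarrow\ 0. \tag{8}$$

The next two sections contain the proof. We first check that eq. (6) defines $\Psi$. With $\psi=-\ln y$, it reads $r^{d-1}\psi'=\int_0^r(1-y)\,t^{d-1}dt$. For each $y_0\in(0,1)$ the solution is global, increases pointwise with $y_0$, and obeys

$$y_0e^{-r^2/2d}\le y\le y_0e^{-(1-y_0)r^2/2d}.$$

Its integral is thus continuous and increasing in $y_0$. As $y_0\to1$, $y\to1$ locally uniformly. Every $\tau>0$ therefore occurs exactly once, and $\Psi$ rises from 0 to 1.

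The limiting forms are

$$y_0\simeq\frac{\tau}{(2\pi d)^{d/2}}\quad(\tau\to0),\qquad \ln(1-y_0)\simeq-\Big(\frac{d\,\tau}{\omega_d}\Big)^{1/d}\quad(\tau\to\infty), \tag{9}$$

where $\omega_d$ is the area of the unit sphere. The first follows from the bounds on $y$. For the second, fix a small $\eta$. While $\psi\le\eta$ we have $(1-\eta)\psi\le\nabla^2\psi\le\psi$, so $\psi$ reaches $\eta$ at $r_\eta=[1+O(\eta)]\ln[1/\psi(0)]$ as $\psi(0)\to0$. Beyond this radius $y$ has a Gaussian decay in $r-r_\eta$. Hence $\tau=[1+O(\eta)]\,\omega_dr_\eta^d/d$.

## Solution Space Entropy and the Mean Field Equations

We begin with one exponential force $f$, observed through $f+\zeta/\sqrt s$. Let $m(s)$ be its mean conditional variance and $i(s)$ the mutual information, and put $G(s)=1-s\,m(s)$. We use the identities $i'=m/2$ and $m'=-\mathbb E[\mathrm{Var}^2]$ [13].

The conditional law is a Gaussian of variance $1/s$ truncated to $f\ge0$, so $\mathrm{Var}<1/s$. It follows that $-G'=\mathbb E[\mathrm{Var}\,(1-s\,\mathrm{Var})]>0$. Inserting the variance of the truncated Gaussian gives

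$$G(s)=\frac{e^{-1/2s}}{\sqrt s}\int e^{-t/\sqrt s}\,\varphi(t)\Big[t+\frac{\varphi(t)}{\mathcal N(t)}\Big]dt\ \simeq\ \frac{\kappa}{\sqrt s}\qquad(s\to\infty). \tag{10}$$

For the proof we let each cell carry $\lfloor\beta W\rfloor$ equations, the model itself being $\beta=1$. We will show that at fixed $\sigma>0$,

$$\lim_{W\to\infty}E_b=m(s_b),\qquad s_b=w_x+w_{x'}\quad\text{for }b=\{x,x'\}, \tag{11}$$

where the positive numbers $w_x$ solve

$$K_x(w)\equiv\sigma^2w_x+\alpha\sum_{x'}w_x\,m(w_x+w_{x'})=\beta. \tag{12}$$

The sum runs over the neighbors of $x$ in the cavity. A solution exists because the iteration $w_x\mapsto\beta/[\sigma^2+\alpha\sum_{b\ni x}m(s_b)]$, started at zero, is increasing and bounded.

*A comparison inequality.* For any positive $w$ and $\tilde w$,

$$\sigma^2\sum_x[w_x-\tilde w_x]_++\alpha\sum_b[G(\tilde s_b)-G(s_b)]_+\le\sum_x[K_x(w)-K_x(\tilde w)]_+ , \tag{13}$$

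where $[\,\cdot\,]_\pm$ denote positive and negative parts. This is a discrete analogue of the $L^1$ contraction for elliptic equations [14].

To prove it, let $k(w,w')=w\,m(w+w')$. This function decreases in $w'$, and it increases in $w$ because $\partial_wk\ge m+sm'=-G'$. Also $k(w,w')+k(w',w)=1-G(w+w')$. Now sum $K_x(w)-K_x(\tilde w)$ over the set of cells where $w_x>\tilde w_x$. Apart from the factor $\alpha$, the bonds contribute as follows.

- A bond with both ends in the set contributes $G(\tilde s_b)-G(s_b)\ge0$.
- A bond with one end in the set contributes a nonnegative amount. This is at least $G(\tilde s_b)-G(s_b)$, because the omitted term from its other end is nonpositive.
- A bond with neither end in the set contributes nothing, and has $G(\tilde s_b)\le G(s_b)$.

This proves eq. (13). It follows that the solution of eq. (12) is unique and Lipschitz in $\beta$. It also follows that $G(s_b)$ is nondecreasing in $\sigma$, in $\epsilon$, and under enlargement of the cavity. In each case the solution for the larger parameter satisfies $K_x\le\beta$ in the other problem.

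*Upper bound on $E_b$.* We use Lemma 1 of Javanmard and Montanari [15]. It concerns noisy linear observations through a Gaussian matrix whose variances are constant on finitely many blocks. It states that the squared error per component of each message-passing iterate converges almost surely, block by block, to the value given by the state evolution recursion.

In our notation that value is $m(s_b)$, evaluated along the iteration below eq. (12). The lemma requires block variances with row sums in $[1/2,2]$, and fewer rows than columns per block. Both are arranged by subdividing the rows of each cell and rescaling $A$ and $\sigma$ together. Its scalar estimator is Lipschitz here, with slope $s\,\mathrm{Var}<1$.

Projecting the iterate onto a ball of radius $\sqrt{3\alpha W}$ on each bond makes the errors uniformly integrable. Since the conditional mean is the optimal estimator,

$$\limsup_{W\to\infty}E_b(\beta)\le m(s_b(\beta))\qquad\text{for every }\beta>0. \tag{14}$$

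*Equality.* We adapt the area argument of coding theory [16]. Let $W I_W(\beta)$ be the mutual information between $\vec f_0$ and $\vec Y$ given $A$. It is the entropy removed from the solution space by the equations.

A new equation at $x$ has mean conditional variance $\sigma^2+\alpha\sum_{b\ni x}E_b$. Bounding its entropy by that of a Gaussian gives, for integer $\beta_1$,

$$I_W(\beta_1)\le\frac12\int_0^{\beta_1}\sum_x\ln\Big[1+\frac{\alpha}{\sigma^2}\sum_{b\ni x}E_b(\beta)\Big]d\beta. \tag{15}$$

An exponential force has entropy 1. The same Gaussian bound, applied to the remaining entropy of the forces, gives

$$I_W(\beta_1)\ge\alpha\sum_b\Big(1-\tfrac12\ln[2\pi e\,E_b(\beta_1)]\Big). \tag{16}$$

Now evaluate on the solution of eq. (12) the function

$$\Phi(\beta)=\alpha\sum_bi(s_b)+\frac12\sum_x\Big[\beta\ln\frac{\beta}{\sigma^2w_x}-\beta+\sigma^2w_x\Big].$$

It is stationary in $w$ and vanishes as $\beta\to0$. Its derivative is therefore $\frac12\sum_x\ln(\beta/\sigma^2w_x)$. So $\Phi(\beta_1)$ equals the right side of eq. (15) with $E_b$ replaced by $m(s_b)$.

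As $\beta\to\infty$, $\sigma^2w_x=\beta-O(1)$, and the bracket in $\Phi$ tends to zero. Also $i(s)=1-\frac12\ln[2\pi e\,m(s)]+o(1)$, because the entropy of $f+\zeta/\sqrt s$ tends to 1 and $s\,m(s)\to1$. Equations (14) and (16) then give

$$\liminf_{W\to\infty}I_W(\beta_1)\ge\Phi(\beta_1)-o(1)\qquad(\beta_1\to\infty).$$

Suppose that some $E_b(1)$ stayed below $m(s_b(1))$ by a fixed amount along a sequence of $W$. Since $E_b$ decreases with $\beta$ and $s_b$ is continuous, a gap would persist on an interval to the right of $\beta=1$. Equations (14) and (15), with $E_b\le1$, would give $\limsup I_W(\beta_1)\le\Phi(\beta_1)-c$ along that sequence, with $c>0$ independent of $\beta_1$. This contradiction proves eq. (11) at $\beta=1$.

*Zero tolerance.* By monotonicity, $g_b=\lim_{\sigma\to0}G(s_b)$ exists. The limiting variance is $E_b=m(G^{-1}(g_b))$, which vanishes exactly when $g_b=0$. From now on $K_x$ is taken at $\sigma=0$. For every positive trial function $\tilde w$, eq. (13) yields

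$$\alpha\sum_b[g_b-G(\tilde s_b)]_\pm\le\sum_x[K_x(\tilde w)-1]_\pm . \tag{17}$$

## Solution Near Unjamming

The rest of the proof consists of choosing trial functions in eq. (17). We write

$$K_x(w)=\alpha\sum_{b\ni x}\frac{w_x}{s_b}\,[1-G(s_b)],$$

and call $w_x/s_b$ the share of cell $x$ in bond $b$.

*The threshold.* Measure $x$ from the center, put $\xi=x/R$, and take

$$w^0_x=\lambda\prod_{\mu=1}^d\binom{R-1}{x_\mu+(R-1)/2}^{-1}. \tag{18}$$

On a bond in direction $\mu$, the upper cell has share $p=\frac12+\xi_\mu$, with $\xi$ taken at the midpoint. The shares of every cell, including those on the boundary, add up to $d(1-1/R)$.

If $R\le\rho_0$, then $K_x(w^0)\le(1+\epsilon)(1-1/R)\le1$. Thus $g_b\le G(s^0_b)$ for every $\lambda$, and $\lambda\to\infty$ gives $g_b=0$. If $R>\rho_0$, then $K_x(w^0)\ge1$ for large $\lambda$, and $g_b\ge G(s_b^0)>0$.

*The plateau.* A constant $\tilde w$ with $G(2\tilde w)=1/\rho_0$ has $K_x\le1$, so

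$$0\le\rho_0g_b\le1. \tag{19}$$

Summing eq. (12) over cells shows that the average of $\rho_0g_b$ over bonds is at least $(R-\rho_0)/(R-1)$. Any core bond of a sufficiently large cavity can be made the bond with the largest $g_b$ in a smaller cube contained in it. By monotonicity, $g_b\to1/\rho_0$ in the core as $R\to\infty$.

Equations (10) and (19) give, uniformly in $b$ and $R$,

$$E_b=[1+o(1)]\,g_b^2/\kappa^2\qquad(\epsilon\to0). \tag{20}$$

With eq. (3), this proves eq. (7).

*The scaling window.* Let $\epsilon\to0$ with $\tau$ tending to a finite positive value, so that $R/\rho_0\to1$. Let $y$ be the profile for that value. Put $X=x/\ell$ and $q=\ell^{d-2}$. We construct $\tilde w=w^0e^{v}$ whose total residual in eq. (17) is an arbitrarily small multiple of $q$.

If $v$ increases by $\delta$ across a bond, the upper share changes by

$$F(p,\delta)=\frac{p(1-p)(e^\delta-1)}{1+p(e^\delta-1)}.$$

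This vanishes at $p=0$ and $p=1$, so the missing boundary bonds need no separate treatment. With $D_\mu$ the centered difference of unit step, we have exactly

$$\frac{K_x(\tilde w)-1}{\alpha}=\bar\gamma-\gamma_x-\sum_\mu D_\mu F\big(\tfrac12+\xi_\mu,D_\mu v\big), \tag{21}$$

where

$$\gamma_x=\sum_{b\ni x}\frac{\tilde w_x}{\tilde s_b}G(\tilde s_b),\qquad \bar\gamma=d\Big(\frac1{\rho_0}-\frac1R\Big)\simeq\frac{\tau}{2}\,qR^{-d}.$$

We choose

$$v=U(X)+qR^{2-d}Q(\xi),\qquad U=-2\ln(y/y_0)-|X|^2/d,$$

where $Q$ is an even polynomial to be fixed below. Equation (6) gives $\nabla^2U=-2y$, so $\nabla U\simeq-2\tau X/(\omega_d|X|^d)$ at large $|X|$. With $r_x=\ell+|x|$, the derivatives of $v$ of orders $j=1,2,3$ are $O(q\,r_x^{2-d-j})$. In particular $|\nabla v|=O(1/\ell)$.

Since $F=p(1-p)\delta+O(\delta^2)$ with a smooth remainder, Taylor expansion gives

$$\sum_\mu D_\mu F=\sum_\mu\partial_\mu\big[(\tfrac14-\xi_\mu^2)\,\partial_\mu v\big]+O\big(q\,r_x^{-d-1}+q^2r_x^{1-2d}\big).$$

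Summed over the cavity, the error is $O(q\ln R/\ell)=o(q)$. The main term has three parts.

1. The part $\frac14\nabla_x^2U$ equals $-d\,y/\rho_0$.
2. The part $-\sum_\mu\partial_\mu(\xi_\mu^2\partial_\mu U)$ is $O(qR^{-2}r_x^{2-d})$, so cells with $|\xi|<\eta$ contribute $O(q\eta^2)$ in total. Elsewhere it equals $qR^{-d}[h(\xi)+o(1)]$, with
$$h(\xi)=\frac{2\tau}{\omega_d}\sum_\mu\frac{\partial}{\partial\xi_\mu}\frac{\xi_\mu^3}{|\xi|^d}.$$
The divergence theorem gives $\int h=\tau/2$ over $[-\frac12,\frac12]^d$.
3. The polynomial contributes $qR^{-d}\mathcal LQ$, where $\mathcal L=\sum_\mu\partial_{\xi_\mu}(\frac14-\xi_\mu^2)\partial_{\xi_\mu}$.

Up to terms whose absolute sum is $o(q)$, the right side of eq. (21) is therefore

$$\Big[\frac{d\,y}{\rho_0}-\gamma_x\Big]+qR^{-d}\Big[\frac\tau2-h-\mathcal LQ\Big]. \tag{22}$$

Products of Legendre polynomials in $2\xi_\mu$ are eigenfunctions of $\mathcal L$, and only the constant has eigenvalue zero. The function $\tau/2-h$ is even, integrable and of zero mean. We can thus choose $Q$ so that the second bracket has $L^1$ norm below any prescribed $\eta$.

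For the first bracket, eq. (18) gives $\ln w^0_x=\text{const}+|X|^2/d+o(1)$ at bounded $X$. Because $Q$ is even, its contribution to $v$ there is a constant plus $o(1)$. We choose $\lambda$ so that $2\tilde w_x\simeq(\kappa\rho_0/y)^2$ at bounded $X$. The shares then tend to $1/2$, and eq. (10) gives $\rho_0G(\tilde s_b)\to y(X)$.

The tails are also controlled. Throughout the cavity, $\ln w_x^0$ exceeds its minimum by at least $2|x|^2/R-O(1/R)$, while $v(x)-v(0)=O(|X|)$. Hence $\rho_0G(\tilde s_b)=O(e^{-|X|^2/4d})$. By dominated convergence, the first bracket of eq. (22) has absolute sum $o(\ell^d/\rho_0)=o(q)$.

Equation (17) now gives $\sum_b|g_b-G(\tilde s_b)|\le[\eta+o(1)]\,q$. Since $\eta$ is arbitrary and $\rho_0q=2d\,\ell^d$,

$$\ell^{-d}\sum_b\big|\rho_0g_b-y(X_b)\big|\to0, \tag{23}$$

where $X_b$ is the scaled midpoint of $b$. Together with eqs. (3), (19) and (20), this proves eq. (8) in the scaling window.

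*Outside the window.* Fix $T>0$. If $\tau\to0$, raise $\epsilon$ until $\tau=T$. If $\tau\to\infty$, pass to the smallest concentric cube with $\tau\ge T$, and then lower $\epsilon$ until $\tau=T$. Either operation changes $\rho_0$ by a factor $1+o(1)$.

By monotonicity, the ratio in eq. (8) is asymptotically at most $\Psi(T)$ in the first case and at least $\Psi(T)$ in the second. It is also at most $1+o(1)$, by eq. (19). Letting $T\to0$ or $T\to\infty$ gives the limits 0 and 1. Every sequence has a subsequence along which $\tau$ converges in $[0,\infty]$, so eq. (8) holds uniformly. This completes the proof of Result 2.

## Conclusions

The static length observed in ref. [2] must diverge at unjamming, at least as fast as $\delta z^{-1/d}$. In the mean-field model it is exactly $1+1/\epsilon$, and the full correlation function involves both $1/\delta z$ and $\delta z^{-1/2}$. The second length has a simple origin there. The first force fluctuations to appear have the binomial envelope $1/w^0$ of eq. (18), whose width is the square root of the cavity size.

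The drop of $C$ occupies a range $R-\rho_0\sim\delta z^{d/2-1}$. It thus becomes a step as a function of $R/\rho_0$ in every dimension. For a square cavity, $\tau=4(R-\rho_0)$, and the drop takes a bounded number of cells however large $\rho_0$ is.

As anticipated in ref. [2], the decay is controlled by the number of excess contacts in the cavity, here $W\epsilon R^{d-1}(R-\rho_0)$. It is not given by the inverse volume of the solution space. An exponentially large volume would produce an immediate jump to the plateau at large $W$. Instead, the relevant variable $\tau$ compares that number with the $\epsilon W\ell^d$ self-stresses in a correlation volume. The onset is quadratic in $\tau$, and the tail is the stretched exponential of eq. (9) for $d\ge2$.

Two limitations remain. For simulated disk packings we have bounded $\nu$ but not determined it. Result 2 is proved only for the lattice model, with $W\to\infty$ taken before $\sigma\to0$, and its plateau amplitude depends on the exponential force distribution. Measuring the spatial profile of force fluctuations in cavities just above $\rho_0$ would test whether eq. (23) carries over to real packings.
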